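\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ue}{{\underline e}}
\newcommand{\smin}{s_{\min}}
\newcommand{\tmax}{t_{\max}}
\newcommand{\Mex}{M^{\mathrm{ex}}}

\begin{document}

\title[Schubert decompositions via unitriangular base change]{Schubert decompositions of quiver Grassmannians\\ via unitriangular base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a quiver representation with an ordered polarization for which no relevant pair is maximal twice. By a theorem of Lorscheid, the non-empty Schubert cells of its quiver Grassmannians are affine spaces, indexed by the extremal successor closed subsets of the basis. We give a short proof. It rests on a fact that involves no cell at all: the non-constant matrix coefficients of the general unitriangular conjugate of $M$ are part of a triangular coordinate system on the unitriangular group.

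This fact also shows that the ramification of the coefficient quiver can be removed by a base change that preserves the Schubert decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The quiver Grassmannian $\Gr_\ue(M)$ parametrizes the subrepresentations of dimension vector $\ue$ of a representation $M$ of a quiver $Q$. Its Euler characteristic occurs as a coefficient in the formula of Caldero and Chapoton (\cite{CC}) for cluster variables. A decomposition into affine spaces turns the computation of this number into a counting problem.

\subsection*{Torus actions and exact sequences}
If $M$ has a basis whose coefficient quiver is a tree and is unramified over $Q$, then the torus actions of Cerulli Irelli (\cite{Cerulli}) and Haupt (\cite{Haupt}) express the Euler characteristic as a number of successor closed subsets of the basis. Decompositions into affine spaces have been obtained for nilpotent representations of the oriented cycle by Lanini and P\"utz (\cite{LP}), again with torus actions, and for indecomposable representations of finite and affine type by Cerulli Irelli, Esposito, Franzen and Reineke (\cite{CEFR}), with short exact sequences.

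\subsection*{Schubert decompositions and ramified modules}
Lorscheid (\cite{L14}) fixes an ordered basis $\cB$ of $M$ and intersects $\Gr_\ue(M)$ with products of classical Schubert cells. This yields pieces $C_\beta^M$, indexed by subsets $\beta$ of $\cB$. Theorem 4.1 of \cite{L15} is a combinatorial criterion for all non-empty pieces to be affine spaces, and it allows for ramified coefficient quivers.

The proof in \cite{L15} first reduces each equation of $C_\beta^M$ with respect to $\beta$. A case analysis (Lemmas 3.2, 3.4, 3.5 and Corollary 3.6 there) then locates the largest variable of the reduced equation. Finally, the cell is built by an induction that distinguishes free from constant variables and trivial from non-trivial equations. Lorscheid and Weist (\cite{LW}) developed this approach into the theory of Schubert systems.

\subsection*{The main result}
We reprove Lorscheid's theorem in the following form (Theorem \ref{thm:main}); all terms are defined in the text.

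\medskip
\emph{Let $\cB$ be an ordered polarization of $M$ such that each relevant pair is maximal for at most one arrow of $Q$. Then $C_\beta^M$ is an affine space if $\beta$ is extremal successor closed, and it is empty otherwise.}
\medskip

Oriented cycles and multiple arrows are allowed. If $Q$ has loops, which \cite{L15} does not discuss, then the two ends of a loop have to be counted separately in the hypothesis. Without this convention, the statement is false (Example \ref{ex:loop}).

\subsection*{The method of proof}
We consider the whole group $U$ of unitriangular base changes and the matrix coefficients of $u^{-1}Mu$ as functions of $u\in U$. One pigeonhole argument (Lemma \ref{lem:pigeon}) shows that the non-constant ones are triangular in the coordinates of $U$ (Proposition \ref{prop:triangular}). This happens before $\ue$ and $\beta$ are chosen, so we need neither reduced equations nor the case distinctions that come with them. The theorem follows by restriction to a coordinate subspace of $U$. Without restriction, the same proposition shows that $M$ is isomorphic to the unramified representation given by its extremal arrows (Corollary \ref{cor:unramified}).

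The combinatorial notions below, and the idea of solving each equation for the variable of its maximal pair, are due to Lorscheid. On a single cell, our equations agree with those of \cite[Lemma 2.2]{L15}. The idea of studying Schubert cells through the entries of a unipotent conjugate is borrowed from Tymoczko's paving of Hessenberg varieties (\cite{Tymoczko}). The proof does not use any result of these papers.

\subsection*{Content overview}
Section \ref{sec:setup} fixes notation. In Section \ref{sec:equations}, we describe Schubert cells in terms of $U$. Section \ref{sec:prelim} explains the hypotheses and proves triangularity. In Section \ref{sec:main}, we deduce the theorem and its corollaries, and we end with examples. Numbered references to \cite{L15} follow the arXiv version.

\section{Setup}\label{sec:setup}

\noindent
Throughout, $Q$ is a finite quiver and $M$ is a finite dimensional complex representation of $Q$. We fix an \emph{ordered basis} $\cB=\coprod_{p\in Q_0}\cB_p$, where $\cB_p$ is a linearly ordered basis of $M_p$. For $i\le j$ in $\cB_p$, we write $[i,j]=\{k\in\cB_p\mid i\le k\le j\}$.

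\subsection{Schubert decompositions}
The \emph{pivot} of a non-zero vector of $M_p$ is the largest basis element that occurs in it. A subset $\beta$ of $\cB$ has \emph{type $\ue$} if $\beta_p=\beta\cap\cB_p$ has $e_p$ elements for all $p$. The classical Schubert cell $C_\beta\subset\prod_p\Gr(e_p,M_p)$ consists of the families of subspaces $(N_p)$ such that $\beta_p$ is the set of pivots of the vectors in $N_p$. With $C_\beta^M=C_\beta\cap\Gr_\ue(M)$, we obtain the \emph{Schubert decomposition}
\[
 \Gr_\ue(M)\ =\ \coprod_{\beta\text{ of type }\ue} C_\beta^M .
\]

\subsection{Coefficient quivers}
For an arrow $a:p\to q$ of $Q$ and $s\in\cB_p$, write $M_a(s)=\sum_{t\in\cB_q}m_{a,t,s}\,t$. The \emph{coefficient quiver} has vertex set $\cB$ and one arrow $s\to t$ for each non-zero coefficient $m_{a,t,s}$. We call such an arrow an \emph{$a$-arrow}. The coefficient quiver is \emph{unramified} if, for every $a$, distinct $a$-arrows have distinct sources and distinct targets.

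\section{Equations for Schubert cells}\label{sec:equations}

\subsection{Relevant pairs and the unitriangular group}
A \emph{relevant pair} is a pair $(i,j)$ with $i\le j$ in the same set $\cB_p$. It is \emph{strict} if $i<j$, and its \emph{length} is $\#[i,j]-1$. We fix a linear order on the relevant pairs in which shorter pairs precede longer ones. The order $\Psi$ of \cite[Section 2.3]{L15} is of this kind; the way it breaks ties plays no role for us.

Let $U\subset\prod_p\GL(M_p)$ be the group of all $u=(u_p)$ whose components are upper triangular with $1$ on the diagonal. It is an affine space whose coordinates $u_{i,j}$ are indexed, and hence ordered, by the strict pairs. The entries $\bar u_{i,j}$ of $u^{-1}$ satisfy $\bar u_{i,j}=-u_{i,j}-\sum_{i<k<j}u_{i,k}\bar u_{k,j}$ for $i<j$. Therefore
\begin{equation}\label{eq:inverse}
 \bar u_{i,j}\ =\ -u_{i,j}+\bigl(\text{a polynomial in the $u_{k,l}$ with $[k,l]\subsetneq[i,j]$}\bigr).
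\end{equation}

\subsection{Relevant triples}
For $a:p\to q$, $t\in\cB_q$ and $s\in\cB_p$, let $f_{a,t,s}(u)$ be the entry of $u_q^{-1}M_au_p$ in row $t$ and column $s$. Explicitly,
\begin{equation}\label{eq:f}
 f_{a,t,s}\ =\sum_{\substack{a\text{-arrows }s'\to t'\\ \text{with }s'\le s,\ t\le t'}}\bar u_{t,t'}\;m_{a,t',s'}\;u_{s',s}.
\end{equation}
The triple $(a,t,s)$ is \emph{relevant} if this sum has at least one term.

\subsection{Defining equations}
For a subset $\beta$ of $\cB$, we define
\begin{align*}
 P_\beta&=\{\,\text{strict pairs }(i,j)\mid i\notin\beta,\ j\in\beta\,\},\\
 R_\beta&=\{\,\text{relevant triples }(a,t,s)\mid t\notin\beta,\ s\in\beta\,\}.
\end{align*}
Let $U_\beta\subset U$ be the affine space on which all coordinates outside $P_\beta$ vanish.

\begin{lemma}\label{lem:equations}
The cell $C_\beta^M$ is isomorphic to the common zero set in $U_\beta$ of the functions $f_\tau$ with $\tau\in R_\beta$.
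\end{lemma}

\begin{proof}
Let $V_p$ be the span of $\beta_p$. The map $u\mapsto(u_pV_p)$ is the usual isomorphism $U_\beta\to C_\beta$ given by reduced column echelon forms. The family $(u_pV_p)$ is a subrepresentation if and only if $u_q^{-1}M_au_p(V_p)\subset V_q$ for every $a:p\to q$. This says that $f_{a,t,s}(u)=0$ whenever $s\in\beta$ and $t\notin\beta$.
\end{proof}

\section{Preparations for the main theorem}\label{sec:prelim}

\subsection{Extremal arrows}
An $a$-arrow $s\to t$ is \emph{extremal} if there is no other $a$-arrow $s'\to t'$ with $s'\le s$ and $t\le t'$. In this case, \eqref{eq:f} shows that $f_{a,t,s}$ is the non-zero constant $m_{a,t,s}$. All other relevant triples $(a,t,s)$ are called \emph{proper}. A subset $\beta$ of $\cB$ is \emph{extremal successor closed} if each extremal arrow that starts in $\beta$ ends in $\beta$. Equivalently, all triples in $R_\beta$ are proper.

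\subsection{Ordered polarizations}
The basis $\cB$ is an \emph{ordered polarization} if for each arrow $a:p\to q$, one can split $\cB_p=\cB_p^<\amalg\cB_p^>$ and $\cB_q=\cB_q^<\amalg\cB_q^>$ into an initial and a final segment such that the $a$-arrows satisfy the following conditions.
\begin{itemize}
 \item[(O)] There are no two arrows $s\to t$ and $s'\to t'$ with $s<s'$ and $t'<t$.
 \item[(P1)] Each element of $\cB_p^<$ emits at most one arrow, and the set of targets of these arrows is $\cB_q^<$.
 \item[(P2)] Each element of $\cB_q^>$ receives at most one arrow, and the set of sources of these arrows is $\cB_p^>$.
\end{itemize}
The splittings depend on $a$. Every ordered polarization in the sense of \cite[Section 3.3]{L15} has these properties. We also admit empty segments and arbitrary non-zero coefficients.

For a relevant triple $(a,t,s)$, let $\smin$ be the smallest source of an $a$-arrow with target $\ge t$, and let $\tmax$ be the largest target of an $a$-arrow with source $\le s$. Then $\smin\le s$ and $t\le\tmax$, and every arrow in \eqref{eq:f} runs from $[\smin,s]$ to $[t,\tmax]$.

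\begin{lemma}\label{lem:pigeon}
Let $\cB$ be an ordered polarization and $(a,t,s)$ a relevant triple.
\begin{enumerate}
 \item If $\#[t,\tmax]\ge\#[\smin,s]$, then there is an extremal $a$-arrow $s\to\tmax$.
 \item If $\#[t,\tmax]\le\#[\smin,s]$, then there is an extremal $a$-arrow $\smin\to t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transposing $M_a$ and reversing both orders preserves (O) and extremality, and it interchanges (P1) with (P2) and (1) with (2). So it suffices to prove (1). All arrows in this proof are $a$-arrows.

Let $s'$ be the smallest source of an arrow into $\tmax$. By the definition of $\tmax$, we have $s'\le s$, and $s'\to\tmax$ is extremal. Suppose that $s'<s$.

If $s\in\cB_p^>$, then (P2) provides an arrow $s\to t'$ with $t'\in\cB_q^>$. We have $t'\le\tmax$ by definition and $t'\ge\tmax$ by (O). So $t'$ receives two arrows, which contradicts (P2).

Thus $s$ and $s'$ lie in $\cB_p^<$, and (P1) gives $[t,\tmax]\subset\cB_q^<$. By (P1) again, the elements of $[t,\tmax]$ receive arrows from pairwise distinct sources, where we use the source $s'$ for $\tmax$. These sources are $\ge\smin$ by definition and $\le s'$ by (O). Hence $\#[t,\tmax]\le\#[\smin,s']<\#[\smin,s]$, contrary to the assumption. Therefore $s'=s$.
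\end{proof}

\subsection{Maximal pairs}
For a relevant triple $\tau=(a,t,s)$, let
\[
 \lambda(\tau)\ =\ \max\bigl\{(\smin,s),\ (t,\tmax)\bigr\}.
\]
The pairs that arise in this way are called \emph{maximal for $a$}. We say that $\tau$ has \emph{source type} if $\lambda(\tau)=(\smin,s)$ and \emph{target type} if $\lambda(\tau)=(t,\tmax)$. Unless $a$ is a loop, the type is determined by the set $\cB_p$ in which the pair lies. The second hypothesis of the theorem is the following.
\begin{itemize}
 \item[(M)] Each strict pair is maximal for at most one arrow of $Q$. A loop counts twice if the pair is maximal for it in both types.
\end{itemize}
For a quiver without loops, this is the hypothesis of \cite[Theorem 4.1]{L15}, imposed on the strict pairs only.

\begin{prop}\label{prop:triangular}
Let $\cB$ be an ordered polarization that satisfies \textup{(M)}. Then $\lambda$ is an injection from the proper triples to the strict pairs, and for each proper triple $\tau$, there is a constant $c_\tau\ne0$ such that
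\[
 f_\tau\ =\ c_\tau\,u_{\lambda(\tau)}+\bigl(\text{a polynomial in smaller coordinates}\bigr).
\]
\end{prop}

\begin{proof}
Let $\tau=(a,t,s)$ be proper. By Lemma \ref{lem:pigeon}, there is an extremal $a$-arrow
\begin{equation}\label{eq:arrow}
 s\to\tmax\ \text{ if $\tau$ has target type,}\qquad \smin\to t\ \text{ if $\tau$ has source type.}
\end{equation}
This arrow is not $s\to t$ since $\tau$ is proper, so $\lambda(\tau)$ is strict. By (M), the pair $\lambda(\tau)$ determines both $a$ and the type of $\tau$; in particular, $(\smin,s)\neq(t,\tmax)$. It determines $\tau$ as well: one of $t$ and $s$ is an entry of the pair, and \eqref{eq:arrow} recovers the other, because two extremal $a$-arrows cannot share a source or a target.

By \eqref{eq:inverse} and \eqref{eq:f}, the function $f_\tau$ involves only pairs inside $[\smin,s]$ or inside $[t,\tmax]$, and all of these are $\le\lambda(\tau)$. The coordinate $u_{\lambda(\tau)}$ can enter only through the terms with $t'=\tmax$ in the target type, and through those with $s'=\smin$ in the source type. Since the arrow \eqref{eq:arrow} is extremal, there is exactly one such term. It is $m_{a,\tmax,s}\,\bar u_{t,\tmax}$ or $m_{a,t,\smin}\,u_{\smin,s}$, respectively, and the claim follows from \eqref{eq:inverse}.
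\end{proof}

\section{Schubert decompositions for polarized modules}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\cB$ be an ordered polarization of $M$ that satisfies \textup{(M)}, and let $\ue$ be a dimension vector. Then the Schubert decomposition of $\Gr_\ue(M)$ is a decomposition into affine spaces. More precisely, $C_\beta^M$ is an affine space of dimension $\#P_\beta-\#R_\beta$ if $\beta$ is extremal successor closed, and it is empty otherwise.
\end{thm}

\begin{proof}
By Lemma \ref{lem:equations}, $C_\beta^M$ is cut out of $U_\beta$ by the $f_\tau$ with $\tau\in R_\beta$. If $\beta$ is not extremal successor closed, then one of these functions is a non-zero constant, and $C_\beta^M$ is empty.

Let $\beta$ be extremal successor closed. Then each $\tau=(a,t,s)\in R_\beta$ is proper, and \eqref{eq:arrow} shows that $\lambda(\tau)\in P_\beta$. Indeed, $s\in\beta$ forces $\tmax\in\beta$ in the target type, and $t\notin\beta$ forces $\smin\notin\beta$ in the source type. So by Proposition \ref{prop:triangular}, the equations $f_\tau=0$ express $\#R_\beta$ distinct coordinates of $U_\beta$ as polynomials in smaller ones. Substituting in increasing order exhibits $C_\beta^M$ as the graph of a polynomial map in the remaining coordinates.
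\end{proof}

\begin{rem}\label{rem:general}
The proof works over any field. Moreover, it uses the polarization and the length of pairs only through two facts: proper triples satisfy \eqref{eq:arrow}, and $[k,l]\subsetneq[i,j]$ implies $(k,l)<(i,j)$. The theorem thus holds for every ordered basis and every linear order of the pairs that have these two properties and satisfy (M). For a single cell $C_\beta^M$, it is enough to check \eqref{eq:arrow} and (M) on the triples in $R_\beta$.
\end{rem}

\begin{cor}
In the situation of Theorem \ref{thm:main}, $\chi(\Gr_\ue(M))$ counts the extremal successor closed subsets of type $\ue$.
\end{cor}

\begin{proof}
The Euler characteristic is additive, and each affine space contributes $1$.
\end{proof}

Let $\Mex$ be the representation obtained from $M$ by replacing the coefficients of all non-extremal arrows with $0$. Its coefficient quiver is unramified, and its successor closed subsets are the extremal successor closed subsets for $M$. The next result explains why the count above has the same form as in \cite{Cerulli} and \cite{Haupt}.

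\begin{cor}\label{cor:unramified}
In the situation of Theorem \ref{thm:main}, some $u\in U$ is an isomorphism $\Mex\to M$. It maps $C_\beta^{\Mex}$ onto $C_\beta^M$ for every $\beta$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:triangular}, the equations $f_\tau=0$ for all proper $\tau$ have a common solution $u\in U$. For this solution, $u_q^{-1}M_au_p=\Mex_a$ for every $a:p\to q$. The last claim holds because $u$ preserves pivots.
\end{proof}

\subsection{Two examples of type $D_4$}
Let $Q$ consist of three arrows $a$, $b$, $c$ with a common target and distinct sources. The following modules are Examples 4.6 and 4.7 of \cite{L15}. Contrary to what is stated there, neither satisfies (M) for the order $\Psi$. The cells described there are nevertheless covered by Remark \ref{rem:general}. All coefficients are $1$.

\begin{ex}
Consider the $a$-arrow $4\to1$, the $b$-arrows $3\to1$ and $3\to2$, and the $c$-arrow $5\to2$. Then $\lambda(b,1,3)=\lambda(c,1,5)=(1,2)$, so (M) fails. The conclusion of the theorem fails too: $\{2,3,5\}$ is extremal successor closed, but its cell is empty, since the images of $M_b$ and $M_c$ are distinct lines. For the subset $\beta=\{2,3\}$ considered in \cite{L15}, we have $R_\beta=\{(b,1,3)\}$ and $P_\beta=\{(1,2)\}$, and the cell is a point.
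\end{ex}

\begin{ex}
Consider the $a$-arrows $4\to1$ and $5\to2$, the $b$-arrows $6\to1$ and $7\to3$, and the $c$-arrows $8\to2$ and $9\to3$. If pairs are ordered by length, then $\lambda(b,1,7)=\lambda(c,1,9)=(1,3)$. Instead, put the non-strict pairs first, followed by
\[
 (1,2)<(2,3)<(8,9)<(1,3)<(4,5)<(6,7).
\]
These are, in turn, the maximal pairs of the six proper triples
\[
 (c,1,8),\quad (b,2,7),\quad (c,2,9),\quad (c,1,9),\quad (a,1,5),\quad (b,1,7),
\]
and each of these triples satisfies \eqref{eq:arrow}. Hence the conclusion of Theorem \ref{thm:main} holds for all $\ue$.
\end{ex}

\subsection{A limiting example}
Examples 4.8 and 4.9 of \cite{L15} show that neither (O) nor the polarization can be omitted. A loop that acts as a scalar imposes no condition on subrepresentations and may be deleted before checking (M). For general loops, the convention in (M) is needed, even in the unramified case.

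\begin{ex}\label{ex:loop}
Let $Q$ be a single loop $a$, and let $M=\C^7$ have the arrows
\[
 3\to1,\qquad 4\to2,\qquad 6\to4,\qquad 7\to5,
\]
with coefficients $1$. This is an ordered polarization, with initial segments $\{1,\dots,5\}$ at the source of $a$ and $\{1,2\}$ at its target. As $Q$ has only one arrow, no pair is maximal for two different arrows. For $\beta=\{2,5,7\}$, the equations of $C_\beta^M$ in $U_\beta\simeq\A^8$ are
\[
 u_{3,5}=u_{1,2}u_{4,5},\qquad u_{3,5}=0,\qquad u_{6,7}=u_{4,5},\qquad u_{3,7}=u_{1,5}+u_{1,2}u_{4,7}.
\]
Thus $C_\beta^M\simeq\{xy=0\}\times\A^3$ is reducible. Condition (M) excludes this example, since $(3,5)$ is the maximal pair of both $(a,1,5)$, which has source type, and $(a,3,7)$, which has target type.
\end{ex}

\end{document}
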